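\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{fact}[definition]{Fact}
\newtheorem{claim}[definition]{Claim}

\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\sln}{\mathcal L^{\mathrm{s},n}}
\newcommand{\Cn}{C^{(n)}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\WVP}{\mathrm{WVP}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\Ext}{\mathrm{E}}
\newcommand{\res}{\mathbin{\upharpoonright}}
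\newcommand{\bC}{\mathbb C}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}

\title{Class-sized logics with long existential quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Osinski and Wilson identified the first $\Pi_n$-strong cardinal $\kappa$ as the
Löwenheim-Skolem number of the sort logic $\sln$ extended by arbitrary
disjunctions and universal quantifiers. We characterise this number when
existential quantifiers of any prescribed length are added. It remains $\kappa$
for lengths up to $2^\kappa$, and this bound is optimal. With no bound on the
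length, it is the first cardinal whose $\Pi_n$-strongness is witnessed by
ultrafilters. Under $\GCH$, this is the first supercompact cardinal for $n=1$ and
the first $C^{(n-1)}$-extendible cardinal for $n\geq2$. Without $\GCH$, it can be
the first $\Pi_n$-strong cardinal for all $n$ at once. The resulting
Löwenheim-Skolem schema lies strictly between Weak Vopěnka's Principle and
Vopěnka's Principle, and is equivalent to the latter under $\GCH$.
\end{abstract}

\section{Introduction}

A logic with arbitrarily long existential quantifiers and arbitrarily long
conjunctions can demand that its models be as large as one likes. To have a
Löwenheim-Skolem theorem, a class-sized logic has to give up one of the two.
Osinski and Wilson \cite{OW} give up both. They prove that the Löwenheim-Skolem
number of $\sln(\vee^\infty,\forall^\infty)$, the $n$-th level of sort logic with
arbitrary disjunctions and universal quantifiers, is the first $\Pi_n$-strong
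cardinal \cite[Theorem 23]{OW}. This extends a theorem of Wilson on second-order
logic and strong cardinals, and by \cite{BW} it characterises Weak Vopěnka's
Principle ($\WVP$).

Here we restore the existential quantifiers. There are two natural guesses for the
Löwenheim-Skolem number of $\sln(\vee^\infty,\exists^\infty,\forall^\infty)$. One
is that it is still the first $\Pi_n$-strong cardinal. The other is that it rises
to the corresponding level of Vopěnka's Principle ($\VP$), that is, to the first
supercompact or $C^{(n-1)}$-extendible cardinal. The second guess is suggested by
another theorem of Wilson \cite[Theorem 7]{OW}: if the small model must be a
\emph{substructure} of the given one, then
$\cL(\vee^\infty,\exists^\infty,\forall^\infty)$ characterises the first
supercompact cardinal, as second-order logic does by Magidor's theorem
\cite{Mag71}.

We give an exact characterisation in $\ZFC$, for every length of the existential
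quantifiers, and use it to show that both guesses are independent of $\ZFC$,
relative to large cardinals. For quantifiers of bounded length, we find exactly how
far the theorem of Osinski and Wilson provably extends: a $\Pi_n$-strong cardinal
$\kappa$ can always handle $2^\kappa$ existentially quantified variables, but need
not handle $(2^\kappa)^+$.

The set-theoretic question behind this is whether a cardinal that is strong by means
of ultrafilters, rather than extenders, must be supercompact. Several related
questions have been studied. Hamkins \cite{Ham} introduced the ultrafilter version
of tallness, which Apter and Gitik \cite{AG} compared with strong compactness.
Cummings \cite{Cum93} showed that the ultrapower by a normal measure on $\kappa$ can
contain $\cP(\kappa^+)$; see also Habič and Honzík \cite{HH}. Goldberg
\cite[Lemma 4.14]{Gol} uses the fact that an ultrapower is closed under
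$\theta$-sequences iff it contains $\cP(\theta)$ and has the tight covering property
at $\theta$. We show that under $\GCH$, for regular $\theta$, containing
$\cP(\theta^+)$ suffices with no covering hypothesis. Our independence result is an
identity crisis of the kind found for strong compactness by Magidor \cite{Mag76} and
by Apter and Cummings \cite{AC}.

Section \ref{sec:prelim} fixes notation and lists the known results we use. Section
\ref{sec:main} states all our theorems and proves the characterisation and the
optimality of $2^\kappa$. Section \ref{sec:gch} treats the case of $\GCH$. Section
\ref{sec:forcing} constructs a model of $\WVP$ in which long existential quantifiers
change none of the Löwenheim-Skolem numbers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Logics}

Our notation follows \cite{OW}. Throughout, $n\geq1$ is a natural number of the
metatheory, and $\Cn$ is the class of ordinals $\alpha$ with
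$V_\alpha\prec_{\Sigma_n}V$. This class is $\Pi_n$-definable, and $C^{(1)}$ consists
of the fixed points of the $\beth$-function \cite{Bag}. For regular $\chi$, we write
$\sln_{\chi\omega}$ for the $n$-th level of Väänänen's sort logic with conjunctions
and disjunctions of size ${<}\chi$, and $\sln$ for $\sln_{\omega\omega}$. This logic
contains second-order $\cL_{\chi\omega}$, and each of its formulas has fewer than
$\chi$ symbols. Beyond that we need only the following standard properties.

\begin{fact}[{cf.\ \cite[Fact 3]{OW}}]\label{fact:sort}\leavevmode
\begin{enumerate}
\item[(1)] There is $\Phi^{(n)}\in\sln[\{\in\}]$ whose models are, up to
isomorphism, the structures $(V_\alpha,\in)$ with $\alpha\in\Cn$.
\item[(2)] If $\chi<\lambda\in\Cn$, then $V_\lambda$ computes
$\sln_{\chi\omega}$-satisfaction correctly for the formulas, structures and
assignments that it contains.
\end{enumerate}
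\end{fact}

\begin{definition}
Let $\chi$ be regular, and let $\mu\geq\chi$ be a cardinal or $\infty$. The logic
\[
\cK^n_{\chi,\mu}=\sln_{\chi\omega}(\wedge^\chi,\vee^\infty,\exists^{\mu^+},\forall^\infty)
\]
is the closure of $\sln_{\chi\omega}$ under conjunctions of size ${<}\chi$, arbitrary
disjunctions, quantifiers $\exists W$ with $|W|\leq\mu$, and arbitrary quantifiers
$\forall W$. Here $W$ is a set of first- or second-order variables, and $\mu=\infty$
imposes no bound.
\end{definition}

As in \cite{OW}, negations and sort quantifiers occur only within formulas of
$\sln_{\chi\omega}$. Thus $\cK^n_{\omega,\infty}$ is
$\sln(\vee^\infty,\exists^\infty,\forall^\infty)$. Starting from first-order logic
and using only first-order variables gives
$\cL(\vee^\infty,\exists^\infty,\forall^\infty)$.

\subsection{Properties of logics}

A cardinal $\kappa$ is \emph{an $\LS^\rho$ number} of a logic $\cL$ if each
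$\cL$-sentence in a vocabulary of size ${<}\rho$ has either no model or a model of
size ${<}\kappa$. The least one, if there is any, is $\LS^\rho(\cL)$. We write
$\LS_\infty$ for the schema asserting, for each $n$, that
$\sln(\vee^\infty,\exists^\infty,\forall^\infty)$ has an $\LS^\omega$ number.

\subsection{Large cardinal notions}

The notation $j\colon V\to M$ always refers to an elementary embedding into a
transitive class. As usual, quantification over embeddings is formalised by
extenders. Cardinalities and cofinalities without superscripts are computed in $V$.

For $\lambda\in\Cn$, call $j\colon V\to M$ an \emph{$(n,\lambda)$-embedding} if
$V_\lambda\subseteq M$ and $M\models\lambda\in\Cn$. It is an
$(n,\lambda)$-embedding \emph{for $\kappa$} if in addition
$\crit(j)=\kappa<\lambda<j(\kappa)$. It then has the same property for every
$\lambda'\in\Cn$ between $\kappa$ and $\lambda$.

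A cardinal $\kappa$ is \emph{$\Pi_n$-strong} \cite{BW} if for every $\lambda$ and
every class $A$ that is $\Pi_n$-definable without parameters, some $j\colon V\to M$
has $\crit(j)=\kappa$, $j(\kappa)>\lambda$, $V_\lambda\subseteq M$ and
$A\cap V_\lambda\subseteq A^M$. Equivalently, there are $(n,\lambda)$-embeddings for
$\kappa$ for all $\lambda\in\Cn$ above $\kappa$. For one direction take $A=\Cn$. For
the other, use that $V_\lambda$ is $\Sigma_n$-elementary in both $V$ and $M$. The
$\Pi_1$-strong cardinals are the strong cardinals.

As in \cite{OW}, $\kappa$ is \emph{$\Cn$-extendible} if for each $\alpha\in\Cn$ above
$\kappa$ there are $\beta\in\Cn$ and an elementary $e\colon V_\alpha\to V_\beta$ with
$\crit(e)=\kappa$ and $e(\kappa)>\alpha$.

\begin{fact}\label{fact:lc}\leavevmode
\begin{enumerate}
\item[(1)] (Bagaria \cite{Bag}) $\VP$ holds iff for every $n$ there is a
$\Cn$-extendible cardinal.
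\item[(2)] (Wilson \cite{Wil}, Bagaria and Wilson \cite{BW}) $\WVP$ holds iff for
every $n$ there is a $\Pi_n$-strong cardinal. It holds in $V_\delta$ whenever
$\delta$ is Woodin.
\item[(3)] (See \cite[\S26]{Kan}) If $\kappa$ is the critical point of an elementary
embedding $V_{\kappa+1}\to V_{\beta+1}$, then $\kappa$ is Woodin. Since Woodinness of
$\kappa$ depends only on $V_{\kappa+1}$, every $2^\kappa$-supercompact $\kappa$ is
Woodin.
\end{enumerate}
\end{fact}

\section{Existential quantifiers and Löwenheim-Skolem properties}\label{sec:main}

\subsection{Statement of the main results}

Existential quantifiers of length $\mu$ correspond to the following property of
embeddings.

\begin{definition}
A \emph{$\mu$-retraction} of $j\colon V\to M$ is a function $r\in M$ such that
$r(j(\xi))=\xi$ for all $\xi<\mu$. A cardinal $\kappa$ is
\emph{$\mu$-retractively $\Pi_n$-strong} if for every $\lambda\in\Cn$ above $\kappa$,
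some $(n,\lambda)$-embedding for $\kappa$ has a $\mu$-retraction. It is
\emph{$\infty$-retractively $\Pi_n$-strong} if this holds for all $\mu$.
\end{definition}

We may always assume that $r\colon j(\mu)\to\mu$. The set $j[\mu]$ is not required to
belong to $M$.

\begin{theorem}\label{thm:main}
Let $\kappa$ be regular and uncountable, and let $\kappa\leq\mu\leq\infty$. The
following are equivalent:
\begin{enumerate}
\item[(1)] $\kappa$ is $\mu$-retractively $\Pi_n$-strong.
\item[(2)] $\kappa=\LS^\kappa(\cK^n_{\kappa,\mu})$.
\item[(3)] $\kappa$ is an $\LS^\omega$ number of $\cK^n_{\kappa,\mu}$.
\end{enumerate}
If $\mu\leq2^\kappa$, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\kappa$ is $\Pi_n$-strong.
\end{enumerate}
If $\mu=\infty$, they are instead equivalent to:
\begin{enumerate}
\item[(5)] For every $\lambda\in\Cn$ above $\kappa$, there is an ultrafilter $U$ such
that $j_U$ is an $(n,\lambda)$-embedding for $\kappa$.
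\end{enumerate}
Moreover, for all $\omega\leq\mu\leq\infty$, the number
$\LS^\omega(\cK^n_{\omega,\mu})$ exists iff there is a $\mu$-retractively
$\Pi_n$-strong cardinal, and it is then the first such cardinal.
\end{theorem}

The case $\mu=2^\kappa$ extends \cite[Theorems 23 and 25]{OW} to a larger logic with
no additional hypothesis. The conjunctions cannot be lengthened there, because
$\exists(x_\xi:\xi<\kappa)\bigwedge_{\xi<\eta<\kappa}x_\xi\neq x_\eta$ has no model
of size ${<}\kappa$. Nor can the existential quantifiers.

\begin{theorem}\label{thm:sharp}
If a supercompact cardinal is consistent, then so is $\ZFC+\GCH+\WVP$ together with
the statement that no $\kappa$ is an $\LS^\omega$ number of
$\cK^1_{\omega,(2^\kappa)^+}$.
\end{theorem}

For $\mu=\infty$, the first level is already reached by first-order logic.

\begin{theorem}\label{thm:fo}
The logics $\cL(\vee^\infty,\exists^\infty,\forall^\infty)$ and
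$\cK^1_{\omega,\infty}$ have the same $\LS^\omega$ numbers.
\end{theorem}

The next two theorems locate the cardinals that arise for $\mu=\infty$.

\begin{theorem}\label{thm:gch}
Assume $\GCH$, or just that for some $\zeta<\kappa$ we have $2^\nu\leq\nu^{+\zeta}$
for all infinite $\nu$. The following are equivalent:
\begin{enumerate}
\item[(1)] $\kappa$ is $\infty$-retractively $\Pi_n$-strong.
\item[(2)] $\kappa$ is supercompact (if $n=1$) or $C^{(n-1)}$-extendible (if
$n\geq2$).
\end{enumerate}
The implication from (2) to (1) holds in $\ZFC$.
\end{theorem}

\begin{theorem}\label{thm:forcing}
If a supercompact limit of supercompact cardinals is consistent, then so is
$\ZFC+\WVP$ together with the following:
\begin{enumerate}
\item[(1)] For every $n$, every $\Pi_n$-strong cardinal is $\infty$-retractively
$\Pi_n$-strong.
\item[(2)] There are no Woodin cardinals, and hence no supercompact cardinals.
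\end{enumerate}
\end{theorem}

\begin{corollary}
We have $\VP\Rightarrow\LS_\infty\Rightarrow\WVP$. Under $\GCH$, the first
implication is an equivalence. If a supercompact limit of supercompact cardinals is
consistent, then neither implication can be reversed in $\ZFC$.
\end{corollary}

\begin{proof}
The first two assertions follow from Theorems \ref{thm:main} and \ref{thm:gch} and
Fact \ref{fact:lc}. The model of Theorem \ref{thm:forcing} satisfies $\LS_\infty$ but
not $\VP$. The model of Theorem \ref{thm:sharp} satisfies $\WVP$ but not
$\LS_\infty$.
\end{proof}

\subsection{Proof of the main theorem}

\subsubsection{Retractions}

\begin{lemma}\label{lem:retr}\leavevmode
\begin{enumerate}
\item[(1)] Every $(n,\lambda)$-embedding for $\kappa$ has a $2^\kappa$-retraction.
\item[(2)] If $U$ is a countably complete ultrafilter, then $j_U$ has
$\mu$-retractions for all $\mu$.
\item[(3)] If some $(n,\lambda)$-embedding for $\kappa$ has a $\lambda^+$-retraction,
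then some $j_U$ is an $(n,\lambda)$-embedding for $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A bijection $b\colon2^\kappa\to\cP(\kappa)$ belongs to $V_\lambda\subseteq M$.
Put $r(\eta)=b^{-1}(j(b)(\eta)\cap\kappa)$.

(2) Write $\xi=[f_\xi]_U$ and put $r=[i\mapsto\langle f_\xi(i):\xi<\mu\rangle]_U$.

(3) Let $\mu=\lambda^+$, and let $r\colon j(\mu)\to\mu$ be a retraction of the given
$j\colon V\to M$. Put $U=\{A\subseteq{}^\mu\mu:r\in j(A)\}$, and let
$k\colon M_U\to M$ be the factor embedding. Its range contains $r(j(\xi))=\xi$ for
every $\xi\leq\lambda$. As $M\models|V_\lambda|=\lambda$, the range includes
$V_\lambda$. So $V_\lambda\subseteq M_U$ and $k(\lambda)=\lambda$, and the remaining
requirements follow from the elementarity of $k$.
\end{proof}

The usual iteration argument for strong cardinals respects retractions.

\begin{lemma}\label{lem:iterate}
Let $j\colon V\to M$ be an $(n,\lambda)$-embedding with critical point $\delta$ and a
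$\mu$-retraction, where $\delta,\mu<\lambda$ and $\cof(\lambda)>\omega$. Then some
$(n,\lambda)$-embedding for $\delta$ has a $\mu$-retraction.
\end{lemma}

\begin{proof}
Consider the iterates $j^m\colon V\to M_m$, where $M_1=M$,
$M_{m+1}=\bigcup_\alpha j(M_m\cap V_\alpha)$ and $j^{m+1}=j\circ j^m$. Suppose that
$j^m$ is an $(n,\lambda)$-embedding with a retraction $r_m\colon j^m(\mu)\to\mu$.
Then $j(V_\lambda)$ is a $\Sigma_n$-elementary rank initial segment of $M_{m+1}$.
Also $V_\lambda\prec_{\Sigma_n}j(V_\lambda)$, since both $\lambda$ and $j(\lambda)$
are in $(\Cn)^M$. Hence $j^{m+1}$ is an $(n,\lambda)$-embedding. As
$r_1\in j(V_\lambda)\subseteq M_{m+1}$, it has the $\mu$-retraction $r_1\circ j(r_m)$.

If no $j^m(\delta)$ exceeded $\lambda$, then $\eta=\sup_mj^m(\delta)$ would be a fixed
point of $j$ below $\lambda$. Then $j$ would embed $V_{\eta+2}$ nontrivially into
itself, contrary to Kunen's theorem \cite[\S23]{Kan}.
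\end{proof}

\subsubsection{Main proof}

We first obtain small models from embeddings. The induction is that of
\cite[Claim 35]{OW}, and the retraction supplies the step for long existential
quantifiers.

\begin{proposition}\label{prop:upper}
If $\mu\geq\kappa$ is a cardinal and $\kappa$ is $\mu$-retractively $\Pi_n$-strong,
then $\kappa$ is an $\LS^\kappa$ number of $\cK^n_{\kappa,\mu}$.
\end{proposition}

\begin{proof}
Let $\cA\models\varphi$, where $\varphi\in\cK^n_{\kappa,\mu}[\tau]$ and, after
renaming, $\tau\in V_\kappa$. Choose $\lambda\in\Cn$ with
$\mu,\cA,\varphi\in V_\lambda$, and an $(n,\lambda)$-embedding $j\colon V\to M$ for
$\kappa$ with a $\mu$-retraction $r$. Let $S$ be the set of variables of $\varphi$
that range over elements of $\cA$ or relations on $\cA$. We prove, for subformulas
$\psi$ of $\varphi$ and assignments $f\in M$ for $\cA$ with domain $j(S)$, that
\[
\cA\models\psi[f\circ j\res S]\quad\text{implies}\quad
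M\models\text{``}\cA\models j(\psi)[f]\text{''}.
\]
The induction starts from the formulas of $\sln_{\kappa\omega}$. Note that every
assignment for $\cA$ with domain $S$ lies in $V_\lambda\subseteq M$.

If $\psi\in\sln_{\kappa\omega}$, then $\psi$ has fewer than $\kappa$ symbols, so
$j(\psi)$ is $\psi$ with each variable $x$ renamed to $j(x)$. By Fact
\ref{fact:sort}(2), applied in $V$ and in $M$, both models agree with $V_\lambda$ on
whether $\cA\models\psi[f\circ j\res S]$. This gives the base case.

For a conjunction $\bigwedge T$ we have $j(T)=j[T]$, and for a disjunction
$\bigvee T$ we have $j(T)\supseteq j[T]$. Both steps follow. If
$\psi=\forall W\vartheta$ and $f'\in M$ agrees with $f$ outside $j(W)$, then
$f'\circ j$ agrees with $f\circ j$ on $S\setminus W$. So the induction hypothesis
applies to $\vartheta$ and $f'$, as required.

Let $\psi=\exists W\vartheta$, and let the assignment $g$ on $S$ witness that $\psi$
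holds under $f\circ j\res S$. Fix an injection $b\colon W\to\mu$. The partial function
$s=b^{-1}\circ r\circ j(b)$ from $j(W)$ to $W$ belongs to $M$, and $s(j(w))=w$ for
$w\in W$. Put $f'(y)=g(s(y))$ if $s(y)$ is defined and is a variable of the same type
as $y$, and $f'(y)=f(y)$ otherwise. Then $f'\in M$ agrees with $f$ outside $j(W)$, and
$f'\circ j\res S=g$. By the induction hypothesis, $f'$ witnesses $j(\psi)$ in $M$.

Thus, in $M$, the structure $\cA$ is a model of $j(\varphi)$ of size ${<}j(\kappa)$.
By elementarity, $\varphi$ has a model of size ${<}\kappa$.
\end{proof}

For the converse we code an extender by second-order variables, as \cite{OW} does
with Wilson's $\mathscr P$-structures \cite{Wil}. The long existential quantifier
contributes one further generator, which will be the retraction.

\begin{proposition}\label{prop:lower}
Let $\chi$ be regular and let $\kappa,\mu\geq\chi$ be cardinals such that $\kappa$ is
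an $\LS^\omega$ number of $\cK^n_{\chi,\mu}$. Let $\lambda\in\Cn$ be above $\kappa$
and $\mu$, with $\cof(\lambda)>\omega$. Then there is an $(n,\lambda)$-embedding $j$
with a $\mu$-retraction such that $\chi\leq\crit(j)\leq\kappa$ and
$j(\kappa)>\lambda$.
\end{proposition}

\begin{proof}
Let $I$ be the set of pairs $i=(\alpha_i,s_i)$ with $\alpha_i\in\Cn\cap\kappa$ and
$s_i\colon\mu\to V_{\alpha_i}$. For $k\geq1$ put
\[
Z_k=\{(i,b_1,\dots,b_k):i\in I\text{ and }b_1,\dots,b_k\in V_{\alpha_i}\}.
\]
Take first-order variables $x_\xi$ for $\xi<\mu$ and, for each $k$ and each
$A\subseteq Z_k$, a $k$-ary relation variable $X_A$. Every $i\in I$ gives an
assignment in $(V_{\alpha_i},\in)$, namely $x_\xi\mapsto s_i(\xi)$ and
$X_A\mapsto\{\vec b:(i,\vec b)\in A\}$. Let $\Gamma$ be the set of
$\cL_{\chi\omega}$-formulas in $\in$ and finitely many of these variables that are
true under all of these assignments. The sentence
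\begin{equation}\label{eq:phi}
\varphi=\Phi^{(n)}\wedge\exists(x_\xi)_\xi\,\forall(X_A)_A
\bigvee_{\vartheta\in\Gamma}\neg\vartheta
\end{equation}
belongs to $\cK^n_{\chi,\mu}[\{\in\}]$. A model of $\varphi$ of size ${<}\kappa$,
together with witnesses for the $x_\xi$, would be isomorphic to some $i\in I$, and the
assignment given by $i$ satisfies $\Gamma$. So $\varphi$ has no model of size
${<}\kappa$, and therefore no model at all. This is our only use of the hypothesis on
$\kappa$.

In particular, $\varphi$ fails in $V_\lambda$. Hence there are relations $R_A$ on
$V_\lambda$ such that $x_\xi\mapsto\xi$, $X_A\mapsto R_A$ satisfies $\Gamma$. We refer
to this fact as \emph{transfer}.

Consider the class of pairs $(f,a)$ with $f\colon Z_1\to V$ and $a\in V_\lambda$. Say
that a first-order $\in$-formula $\psi$ is \emph{accepted} at
$(f_1,a_1),\dots,(f_k,a_k)$ if $R_A(a_1,\dots,a_k)$ holds for
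\[
A=\{(i,\vec b)\in Z_k:\psi(f_1(i,b_1),\dots,f_k(i,b_k))\}.
\]
By transfer, acceptance commutes with the Boolean connectives and with permuting,
repeating or adding arguments, and a formula that is true of all tuples in $V$ is
always accepted. So acceptance of $=$ is a congruence for acceptance of $\in$. Let
$M$ be the quotient structure, with elements $[f,a]$.

\begin{claim}
A formula holds in $M$ iff it is accepted. Moreover, $M$ is set-like and
well-founded.
\end{claim}

For the first assertion only the existential step needs comment. If an instance of
$\psi$ is accepted, then so is $\exists v\psi$. Conversely, suppose that
$\exists v\psi$ is accepted at $(f_1,a_1),\dots,(f_k,a_k)$. Choose $g\colon Z_1\to V$
such that $g(i,\langle b_1,\dots,b_k\rangle)$ is a witness for
$\exists v\psi(v,f_1(i,b_1),\dots,f_k(i,b_k))$ whenever there is one. By transfer,
$\psi$ is accepted with $(g,\langle a_1,\dots,a_k\rangle)$ in place of $v$.

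Every member of $[f,a]$ is represented by a function into
$\bigcup\ran(f)\cup\{\emptyset\}$, so $M$ is set-like. Suppose that
$\langle[f_m,a_m]:m<\omega\rangle$ is descending in $M$. Let $B$ consist of those
$(i,t,m)\in Z_2$ for which $m\in\omega$, $t$ is an $\omega$-sequence, and
\[
f_{m+1}(i,t(m+1))\in f_m(i,t(m)).
\]
Since $\cof(\lambda)>\omega$, the sequence $t=\langle a_m:m<\omega\rangle$ is in
$V_\lambda$. For each fixed $m$, transfer gives $R_B(t,m)$. But
$\forall t\,\exists m\in\omega\,\neg X_B(t,m)$ belongs to $\Gamma$ by Foundation.
This contradiction proves the claim.

Identify $M$ with its transitive collapse. Constant functions give an elementary
embedding $j\colon V\to M$. Define
\[
e(a)=[(i,b)\mapsto b,\ a],\qquad
\beta=[(i,b)\mapsto\alpha_i,\ \emptyset],\qquad
r=[(i,b)\mapsto s_i,\ \emptyset].
\]
By the claim, $\beta<j(\kappa)$, $M\models\beta\in\Cn$, and $e$ maps $V_\lambda$ into
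$V_\beta^M$. By transfer, $e$ preserves and reflects $=$ and $\in$. It is also onto
$V^M_\beta$. Indeed, given $f$, the following holds for every $i$: for all
$b\in V_{\alpha_i}$ with $f(i,b)\in V_{\alpha_i}$, there is $b'\in V_{\alpha_i}$ with
$f(i,b)=b'$. Transferring this, each $[f,a]\in V^M_\beta$ is some $e(a')$.

So $e$ is an isomorphism between transitive sets. Therefore $e$ is the identity and
$\beta=\lambda$. Hence $j$ is an $(n,\lambda)$-embedding with $j(\kappa)>\lambda$.

For $\xi<\mu$, let $A=\{(i,b)\in Z_1:s_i(\xi)=b\}$. Then $X_A(x_\xi)\in\Gamma$, so
$R_A(\xi)$ holds. This says that $r(j(\xi))=e(\xi)=\xi$.

Finally, let $\gamma<\chi$, and let $\sigma_\gamma(v)\in\cL_{\chi\omega}$ express
$v=\gamma$ in all transitive sets. For $A=\{(i,b)\in Z_1:b=\gamma\}$, the formula
$\forall v(X_A(v)\leftrightarrow\sigma_\gamma(v))$ is in $\Gamma$. So $R_A(\gamma)$
holds, that is, $j(\gamma)=e(\gamma)=\gamma$. Thus $\crit(j)\geq\chi$.
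\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $\cK^n_{\chi,\infty}$ is the union of the logics $\cK^n_{\chi,\mu}$ for
cardinals $\mu$. Assume (1). By Proposition \ref{prop:upper}, $\kappa$ is an
$\LS^\kappa$ number of $\cK^n_{\kappa,\mu}$. It is the least one, since for each
$\rho<\kappa$ this logic can say that there are at least $\rho$ elements. So (2)
holds. Clearly (2) implies (3), and (3) implies (1) by Proposition \ref{prop:lower}
with $\chi=\kappa$. Lemma \ref{lem:retr} gives the equivalences with (4) and (5).

For the last assertion, every $\mu$-retractively $\Pi_n$-strong cardinal is an
$\LS^\omega$ number of $\cK^n_{\omega,\mu}$, by Proposition \ref{prop:upper} and Lemma
\ref{lem:retr}(1). Conversely, let $\kappa$ be any $\LS^\omega$ number of this logic,
and suppose first that $\mu$ is a cardinal. By Proposition \ref{prop:lower} and Lemma
\ref{lem:iterate}, for unboundedly many $\lambda\in\Cn$ there is
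$\delta_\lambda\leq\kappa$ such that some $(n,\lambda)$-embedding for $\delta_\lambda$
has a $\mu$-retraction. Some value $\delta$ occurs unboundedly often, and this
$\delta\leq\kappa$ is $\mu$-retractively $\Pi_n$-strong. If $\mu=\infty$, we get such
a $\delta$ for each cardinal in place of $\mu$, and again some value occurs
unboundedly often.
\end{proof}

\subsection{The class version of first-order logic}

\begin{proof}[Proof of Theorem \ref{thm:fo}]
The first logic is contained in the second. So let $\kappa$ be an $\LS^\omega$ number
of $\cL(\vee^\infty,\exists^\infty,\forall^\infty)$. We show that for $n=1$,
$\chi=\omega$ and any $\mu$, the sentence $\varphi$ of \eqref{eq:phi} has no model.
The proofs above then yield an $\infty$-retractively $\Pi_1$-strong cardinal
$\leq\kappa$, which suffices.

The sentence $\Phi^{(1)}$ can be taken to be universal second-order. It says that
$\in$ is extensional and well-founded and that all subsets of elements are elements.
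In first-order terms, it adds that $\omega$ exists and that every set belongs to some
$V_\beta$ and is equinumerous with an ordinal. Hence $\varphi$ is equivalent to a
sentence $\exists\vec x\,\forall\vec Y\bigvee\Delta$, where $\vec Y$ lists relation
variables and $\Delta$ consists of finitary formulas in negation normal form without
second-order quantifiers.

Suppose that $\varphi$ has a model of size $\rho$. Take new first-order variables
$u_\zeta$ for $\zeta<\rho$, and $t_{Y,z}$ for each $k$-ary $Y$ and each $z\in\rho^k$.
Obtain $\Delta^*$ from $\Delta$ by replacing each positive literal $Y(v_1,\dots,v_k)$
by
\[
\bigvee_{z\in\rho^k}(v_1=u_{z_1}\wedge\dots\wedge v_k=u_{z_k}\wedge t_{Y,z}=u_0),
\]
and each negative literal $\neg Y(v_1,\dots,v_k)$ by the same formula with
$t_{Y,z}\neq u_0$. Let
\[
\varphi^*=\exists\vec u\,\exists\vec x\Bigl(u_0\neq u_1\wedge
\forall v\bigvee_{\zeta<\rho}v=u_\zeta\wedge\forall\vec t\,\bigvee\Delta^*\Bigr).
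\]
Any model of $\varphi$ of size $\rho$ satisfies $\varphi^*$: let $\vec u$ enumerate it
without repetitions, so that every choice of $\vec t$ codes relations $\vec Y$.
Conversely, any model of $\varphi^*$ satisfies $\varphi$. Given $\vec Y$, choose
$\vec t$ so that $t_{Y,z}=u_0$ iff $Y(u_{z_1},\dots,u_{z_k})$. Then each literal is
equivalent to its replacement. So $\varphi^*$ is satisfiable but has no model of size
${<}\kappa$, a contradiction.
\end{proof}

\subsection{Optimality of the bound $2^\kappa$}

We use three known results. For the related comparison of strong tallness with strong
compactness, see \cite{AG}.

\begin{fact}\label{fact:sc}\leavevmode
\begin{enumerate}
\item[(1)] (Kunen and Prikry \cite{KP}) For regular $\nu$, every uniform ultrafilter
on $\nu^+$ projects to a uniform ultrafilter on $\nu$.
\item[(2)] (Ketonen \cite{Ket}) If $\kappa$ is measurable and $\kappa^+$ carries a
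uniform $\kappa$-complete ultrafilter, then $\kappa$ is $\kappa^+$-strongly compact.
\item[(3)] (Apter and Shelah \cite{AS}) If a supercompact cardinal is consistent, then
it is consistent with $\GCH$ and the following statement. For regular
$\kappa\leq\lambda$, if $\kappa$ is $\lambda$-strongly compact, then $\kappa$ is
$\lambda$-supercompact or a limit of $\lambda$-supercompact cardinals.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In the model of Fact \ref{fact:sc}(3), the least $\kappa$ that is $\kappa^+$-strongly
compact is $2^\kappa$-supercompact, and hence Woodin. Cutting the universe at the
first Woodin cardinal gives a model of $\ZFC+\GCH+\WVP$ in which no $\kappa$ is
$\kappa^+$-strongly compact. We work there.

Suppose that some $\kappa'$ is an $\LS^\omega$ number of
$\cK^1_{\omega,(2^{\kappa'})^+}$. By Theorem \ref{thm:main}, some $\kappa\leq\kappa'$
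is $\kappa^{++}$-retractively $\Pi_1$-strong. Take $j$ with critical point $\kappa$,
$j(\kappa)>\kappa^{++}$, and a retraction $r\colon j(\kappa^{++})\to\kappa^{++}$. Let
$X={}^{\kappa^{++}}\kappa$ and $D=\{A\subseteq X:r\in j(A)\}$.

The functions $s\mapsto s(\xi)$ from $X$ to $\kappa$, for $\xi<\kappa^{++}$, are
pairwise distinct modulo $D$. As $2^\kappa=\kappa^+$, no set of size $\leq\kappa$
belongs to $D$. Since $|X|=\kappa^{+++}$, restricting $D$ to a member of least size
gives a uniform $\kappa$-complete ultrafilter on $\kappa^+$, $\kappa^{++}$ or
$\kappa^{+++}$. By Fact \ref{fact:sc}(1) and (2), $\kappa$ is $\kappa^+$-strongly
compact, a contradiction.
\end{proof}

\section{Characterising supercompact and $\Cn$-extendible cardinals}\label{sec:gch}

We show that if $j$ has long retractions, then either $\sup j[\theta]$ has small
cofinality in $M$, or the continuum function of $M$ has a large gap at that
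cofinality. Part (1) of the following lemma is a standard argument going back to
Ketonen \cite{Ket}; compare \cite[Lemma 4.14]{Gol}. The main point is part (2).

\begin{lemma}\label{lem:gap}
Let $j\colon V\to M$, let $\theta$ be regular and uncountable, and let
$c=\cof^M(\sup j[\theta])$.
\begin{enumerate}
\item[(1)] If $\cP(c)\subseteq M$, then $j[\theta]\in M$.
\item[(2)] Let $\gamma$ be regular with $\theta<\gamma\leq c$ and
$|\alpha|^{<\theta}<\gamma$ for all $\alpha<\gamma$. If $j$ has a $\gamma$-retraction,
then there is an $M$-cardinal $\sigma$ with $c<\sigma\leq(2^c)^M$ whose cofinality in
$V$ is $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\cof(c)=\theta$. Fix a club $C\in M$ in $\sup j[\theta]$ of order type $c$.
As $j$ is continuous at ordinals of cofinality $\omega$, the set
$D=\{\xi<\theta:j(\xi)\in C\}$ is unbounded in $\theta$.

(1) Every subset of $C$ is in $M$, and so $j[D]\in M$. For a bijection
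$b\colon D\to\theta$, the image of $j[D]$ under $j(b)$ is $j[\theta]$.

(2) Let $r\colon j(\gamma)\to\gamma$ be a retraction, and let
$S=\{\alpha<\gamma:\cof(\alpha)=\theta\}$. For $\alpha\in S$ choose an increasing
cofinal $f_\alpha\colon\theta\to\alpha$, and put
\[
h_\alpha=(r\circ j(f_\alpha))\res C\in({}^C\gamma)^M.
\]
For $\xi\in D$ we have $h_\alpha(j(\xi))=f_\alpha(\xi)$. So the $h_\alpha$ are pairwise
distinct.

Call a set $T\subseteq({}^C\gamma)^M$ \emph{large} if $\{\alpha\in S:h_\alpha\in T\}$
is stationary in $\gamma$, as computed in $V$. Among the large sets that belong to
$M$, choose $T$ of least $M$-cardinality $\sigma$. Since $\gamma\leq c$, we have
$\sigma\leq(2^c)^M$.

Enumerate $T$ in order type $\sigma$ within $M$. No proper initial segment of the
enumeration is large. If $\cof(\sigma)<\gamma$, a stationary subset of $\gamma$ would
be a union of fewer than $\gamma$ nonstationary sets. If $\cof(\sigma)>\gamma$, a
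proper initial segment would contain all the $h_\alpha$ that lie in $T$. Hence
$\cof(\sigma)=\gamma$. In particular $\sigma\neq c$.

Suppose that $\sigma<c$. As $c$ is regular in $M$, there is $\beta<\theta$ such that
any two distinct members of $T$ differ on $C\cap j(\beta)$. The restriction of
$h_\alpha$ to $C\cap j(\beta)$ is determined by $f_\alpha\res\beta$. So
$\alpha\mapsto f_\alpha\res\beta$ is injective on a stationary set. By Fodor's lemma,
$f_\alpha(\beta)$ has a constant value $\alpha_0$ on a stationary subset of it. This
gives $\gamma$ distinct functions from $\beta$ to $\alpha_0$, although
$|\alpha_0|^{<\theta}<\gamma$. Therefore $\sigma>c$.
\end{proof}

The lemma has a local consequence that does not mention logics.

\begin{corollary}
Assume $\GCH$. Let $U$ be a countably complete ultrafilter and let $\theta$ be regular
and uncountable. If $\cP(\theta^+)\subseteq M_U$, then $M_U$ is closed under
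$\theta$-sequences.
\end{corollary}

\begin{proof}
Define $c$ as above for $j_U$. If $c\geq\theta^{++}$, then Lemmas \ref{lem:retr}(2)
and \ref{lem:gap}(2) apply to both $\gamma=\theta^+$ and $\gamma=\theta^{++}$. They
give $(c^+)^{M_U}$ two different cofinalities. So $c<\theta^{++}$, and
$\cP(c)\subseteq H_{\theta^{++}}\subseteq M_U$. Hence $j_U[\theta]\in M_U$, which for
an ultrapower is equivalent to closure under $\theta$-sequences.
\end{proof}

In the next proof, the passage between supercompactness embeddings and
$C^{(n-1)}$-extendibility is the characterisation by reflecting measures due to
Bagaria and Goldberg \cite{BG}. We include the short argument.

\begin{proof}[Proof of Theorem \ref{thm:gch}]
Assume (1). Given $\alpha>\kappa$, let $\theta=|V_\alpha|^+$ and take $\lambda\in\Cn$
above $\theta$. Let $j\colon V\to M$ be an $(n,\lambda)$-embedding for $\kappa$ with a
$\lambda$-retraction, and let $c=\cof^M(\sup j[\theta])$.

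Suppose that $c\geq\lambda$. Then Lemma \ref{lem:gap}(2) applies to every
$\gamma=(2^\rho)^+$ with $\theta\leq\rho<\lambda$. As $\lambda=\beth_\lambda$, there
are $\lambda$ many such $\gamma$, and so at least $\lambda$ many $M$-cardinals in
$(c,(2^c)^M]$. But $j(\zeta)=\zeta$, so $M\models2^c\leq c^{+\zeta}$, a contradiction.

Thus $c<\lambda$, and Lemma \ref{lem:gap}(1) gives $j[\theta]\in M$. It follows that
$j\res V_\alpha\in M$. As $\alpha$ was arbitrary, $\kappa$ is supercompact. If
$n\geq2$ and $\alpha\in C^{(n-1)}$, then $j\res V_\alpha$ witnesses in $M$ that there
are $\beta\in C^{(n-1)}$ and an elementary $e\colon V_\alpha\to V_\beta$ with
$\crit(e)=\kappa$ and $e(\kappa)>\alpha$. This is a $\Sigma_n$ statement with
parameters in $V_\lambda$, so it holds in $V_\lambda$ and in $V$. This proves (2).

Now assume (2), with no hypothesis on cardinal arithmetic, and let $\lambda\in\Cn$ be
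above $\kappa$. It suffices to find a normal fine measure $U$ on $\cP_\kappa\lambda$
with $M_U\models\lambda\in\Cn$. Indeed, $j_U$ is then an $(n,\lambda)$-embedding for
$\kappa$, and Lemma \ref{lem:retr}(2) applies. For $n=1$ any normal fine measure will
do, because $M_U\models\lambda=\beth_\lambda$.

For $n\geq2$, take $\alpha\in\Cn$ above $\lambda$ and $e\colon V_\alpha\to V_\beta$
with $\beta\in C^{(n-1)}$, $\crit(e)=\kappa$ and $e(\kappa)>\alpha$. The true $\Pi_n$
statement $\lambda\in\Cn$ holds in $V_\beta$, and $V_\alpha$ is correct about $\Cn$.
So the measure $U$ derived from $e$ and $e[\lambda]$ contains $\{x:\otp(x)\in\Cn\}$.
Since $x\mapsto\otp(x)$ represents $\lambda$, this $U$ is as required.
\end{proof}

\section{Separating the Löwenheim-Skolem schema from Vopěnka's Principle}
\label{sec:forcing}

To prove Theorem \ref{thm:forcing}, we follow a strongness embedding
$j\colon V\to M$ by a generic ultrapower of $M$ that contains a retraction. The
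required $M$-generic filter will exist in $V$.

\subsection{An extension principle for Cohen forcing}

Let $\bC(\nu,X)$ be the set of partial functions from $X$ to $\nu$ of size ${<}\nu$,
ordered by reverse inclusion, and let $\dot g$ name the generic function $X\to\nu$. A
poset is \emph{$\zeta$-closed} if descending sequences of length ${<}\zeta$ have lower
bounds. It is \emph{$\zeta$-directed closed} if the same holds for directed families
indexed by ordinals ${<}\zeta$. If $\nu^{<\nu}=\nu$, then $\bC(\nu,X)$ is
$\nu$-directed closed and $\nu^+$-c.c.

\begin{definition}
For uncountable $\nu$, the principle $\Ext(\nu)$ states that $\nu^{<\nu}=\nu$ and that
for every cardinal $\mu\geq\nu$, the poset $\bC(\nu,2^{2^\mu})$ forces the existence
of an ultrafilter $W$ on the Boolean algebra $\cP({}^\mu\nu)^V$ such that:
\begin{enumerate}
\item[(i)] $W$ is closed under intersections of $\nu$-sequences that belong to $V$.
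\item[(ii)] $\{f\in({}^\mu\nu)^V:f(\xi)=\dot g(\xi)\}\in W$ for every $\xi<\mu$.
\end{enumerate}
\end{definition}

This is a Cohen analogue, at $\nu$, of the Product Measure Extension Axiom, whose
consistency is due to Kunen. See \cite{Nyi} for that axiom and \cite{DTW} for Cohen
versions at $\omega$.

\begin{lemma}\label{lem:transfer}
Suppose that $\Ext(\beth_{\gamma+\omega}^+)$ holds for every ordinal $\gamma$. Then
every $\Pi_n$-strong cardinal $\kappa$ is $\infty$-retractively $\Pi_n$-strong.
\end{lemma}

\begin{proof}
Fix $\lambda\in\Cn$ above $\kappa$ and a cardinal $\mu\geq\lambda$. Put
$\theta=2^{2^\mu}$, and choose $\nu=\beth_{\gamma+\omega}^+>2^\theta$. Take
$\lambda'\in\Cn$ above $\nu$ and an $(n,\lambda')$-embedding $j_0\colon V\to M_0$ for
$\kappa$. The model $M_0$ satisfies the hypothesis of the lemma and computes
$\beth_{\gamma+\omega}^+$ correctly. So it satisfies $\Ext(\nu)$, as well as
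$\lambda\in\Cn$ and $|H_\nu|=\nu$.

The class of all $j_0(f)(a)$, for $f\colon[\kappa]^{<\omega}\to V$ and
$a\in[\nu+1]^{<\omega}$, is an elementary substructure of $M_0$. It includes $\nu+1$,
and hence $H_\nu$. Collapsing it gives an $(n,\lambda)$-embedding $j\colon V\to M$ for
$\kappa$ such that
\[
H_\nu\subseteq M,\qquad j(\kappa)>\nu,\qquad M\models\Ext(\nu),\qquad
|j(2^\theta)|\leq(2^\theta)^\kappa\cdot\nu=\nu.
\]
Let $\bQ=\bC(\nu,j(\theta))^M$.

\begin{claim}
In $V$ there is an $M$-generic $G\subseteq\bQ$ whose generic function $g$ satisfies
$g(j(\xi))=\xi$ for all $\xi<\mu$.
\end{claim}

By the chain condition, $M$ satisfies that $\bQ$ has at most
$j(\theta)^\nu\leq j(2^\theta)$ maximal antichains. So in $V$ we can list them in
length $\nu$.

Each such antichain $A$ is predense in the larger poset $\bC(\nu,j(\theta))^V$. To see
this, let $d\in M$ be the union of the domains of the members of $A$, and let $b\in M$
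inject $d$ into $\nu$. For any $p\in\bC(\nu,j(\theta))^V$, the function
$p\circ b^{-1}$ lies in $H_\nu\subseteq M$. Hence $p\res d\in\bQ$. A member of $A$
that is compatible with $p\res d$ is compatible with $p$.

Since $\mu<\nu$, the function $p_0=\{(j(\xi),\xi):\xi<\mu\}$ is a condition of the
$\nu$-closed poset $\bC(\nu,j(\theta))^V$. Build a descending $\nu$-sequence below
$p_0$ in this poset such that each of the listed antichains has a member that is
extended by some term. Let $g$ be the union of the sequence. Then
$G=\{q\in\bQ:q\subseteq g\}$ proves the claim.

Apply $\Ext(\nu)$ in $M$ to the cardinal $j(\mu)$. This gives $W\in M[G]$. Let
$k\colon M\to N$ be the ultrapower by $W$, formed with functions from $M$. As $\bQ$
adds no $\omega$-sequences to $M$, condition (i) shows in $M[G]$ that $N$ is
well-founded. So we may take $N$ to be transitive. By (i) again, $k$ fixes all
ordinals $\leq\nu$, and therefore all elements of $H_\nu$. Thus $k\circ j$ is an
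$(n,\lambda)$-embedding for $\kappa$. By (ii), the function $r=[\mathrm{id}]_W\in N$
satisfies
\[
r(k(j(\xi)))=k(g(j(\xi)))=\xi\qquad\text{for all }\xi<\mu.\qedhere
\]
\end{proof}

\subsection{Forcing the extension principle}

We need $\Ext(\nu)$ for many $\nu$ simultaneously, so each instance has to survive the
later forcing. To arrange this we interleave Cohen forcing with Laver's preparation
\cite{Lav}, in the manner of Abraham \cite{Abr}. For projections, lifting embeddings
and factoring iterations, see \cite{Cum10}.

\begin{lemma}\label{lem:step}
Let $\nu=\nu^{<\nu}$ be uncountable and let $\delta>\nu$ be supercompact. There is a
$\nu$-directed closed poset $\bM(\nu,\delta)\subseteq V_\delta$ that adds an injection
of $\delta$ into $\cP(\nu)$ and has the following property. Whenever $\dot\bR$ names a
$\delta$-directed closed poset, $\bM(\nu,\delta)*\dot\bR$ forces $\Ext(\nu)$.
\end{lemma}

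\begin{proof}
Fix a Laver function $\ell\colon\delta\to V_\delta$. Thus for every $x$ and every
cardinal $\eta\geq\delta$ with $x\in H_{\eta^+}$, there is $j\colon V\to M$ with
critical point $\delta$, $j(\delta)>\eta$, ${}^\eta M\subseteq M$ and
$j(\ell)(\delta)=x$.

We define $\bM_\xi$ for $\xi\leq\delta$ by recursion. Call $\zeta<\delta$
\emph{active} if $\zeta>\nu$ is inaccessible, $\ell[\zeta]\subseteq V_\zeta$, and
$\ell(\zeta)$ is a pair whose first entry $\dot\bR_\zeta$ is an $\bM_\zeta$-name for a
$\zeta$-directed closed poset. A condition of $\bM_\xi$ is a pair $(p,q)$ such that:
\begin{itemize}
\item $p\in\bC(\nu,\xi)$.
\item $q$ is a function on a set of active ordinals below $\xi$, and
$\dom(q)\cap\gamma$ is bounded in $\gamma$ for each inaccessible $\gamma$.
\item Each $q(\zeta)$ is an $\bM_\zeta$-name for an element of $\dot\bR_\zeta$, of
least rank among the names forced to be equal to it.
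\end{itemize}
Put $(p',q')\leq(p,q)$ if $p'\supseteq p$, $\dom(q')\supseteq\dom(q)$, and
$(p'\res\zeta,q'\res\zeta)\Vdash q'(\zeta)\leq q(\zeta)$ for all $\zeta\in\dom(q)$.
Missing coordinates are read as trivial conditions.

Let $\bM=\bM(\nu,\delta)=\bM_\delta$. Then $\bM\subseteq V_\delta$, and its first
coordinate adds $\delta$ distinct subsets of $\nu$. A directed family of size ${<}\nu$
has a lower bound, obtained by taking the union of the first coordinates and then
choosing names for lower bounds recursively. So $\bM$ is $\nu$-directed closed.

Let $\bP=\bM*\dot\bR$. We view $\dot\bR$ as one more coordinate of $q$, placed at
$\delta$. As $\bP$ is $\nu$-closed, it preserves $\nu^{<\nu}=\nu$ and does not change
the posets $\bC(\nu,X)$ for $X\in V$. Let $G\subseteq\bP$ be generic and let
$\mu\geq\nu$ be a cardinal of $V[G]$. Choose a cardinal
$\eta\geq(2^{2^\mu})^{V[G]}$ with $\delta,\dot\bR,\cP(\bP)\in H_\eta$. In $V$, take
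$j\colon V\to M$ as above with $j(\ell)(\delta)=(\dot\bR,\eta)$. In $j(\bM)$, the
ordinal $\delta$ is active with name $\dot\bR$, and no ordinal in $(\delta,\eta]$ is
active.

Let $\bC'=\bC(\nu,[\delta,j(\delta)))$. Let $\bT$ consist of the restrictions
$q\res(\delta,j(\delta)]$ for $(p,q)\in j(\bP)$. Order it by $t'\leq t$ iff
$\dom(t')\supseteq\dom(t)$ and the trivial condition forces $t'(\zeta)\leq t(\zeta)$
for every $\zeta\in\dom(t)$. Then $\bT$ is $\eta^+$-closed in $M$, and hence in $V$.
Taking unions of coordinates defines an order-preserving map in $M$,
\[
\pi\colon\bP\times\bT\times\bC'\to j(\bP).
\]
This map is a projection. For suppose that $(p,q)\leq\pi(a,t,c)$. Put
$a'=(p\res\delta,q\res(\delta+1))$ and $c'=p\res[\delta,j(\delta))$. For
$\zeta\in\dom(q)$ above $\delta$, let $t'(\zeta)$ name $q(\zeta)$ if
$q(\zeta)\leq t(\zeta)$, and $t(\zeta)$ otherwise. Then $(a',t',c')\leq(a,t,c)$, and
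induction on the coordinates shows that $\pi(a',t',c')\leq(p,q)$.

We next find a master condition. Let $H$ be any $M$-generic filter on $j(\bM)$, and
regard $\bP$ as a subposet of $j(\bM)$. The set
\[
\{j(\dot s)^H:(m,\dot s)\in H\cap\bP\}\subseteq j(\dot\bR)^H
\]
belongs to $M[H]$, because $j\res\bP\in M$. It is directed, because $j(m)=m$ for
$m\in\bM$, and it has size $\leq\eta<j(\delta)$. So there is a $j(\bM)$-name for a
lower bound of this set. Let $t^*\in\bT$ have this name at $j(\delta)$ as its only
coordinate.

Force over $V[G]$ with $\bT\times\bC'$, obtaining a filter $T\ni t^*$ and a function
$g$. Via $\pi$, these and $G$ generate an $M$-generic $G^*\subseteq j(\bP)$ with
$j[G]\subseteq G^*$. So in $V[G][T][g]$, the embedding lifts to
$j\colon V[G]\to M[G^*]$. Both $g$ and $j\res\mu$ belong to $M[G^*]$. Hence there is
$h\colon j(\mu)\to\nu$ in $M[G^*]$ with $h(j(\xi))=g(\delta+\xi)$ for $\xi<\mu$. Put
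\[
W=\{A\in\cP({}^\mu\nu)^{V[G]}:h\in j(A)\}.
\]
As $\crit(j)>\nu$, this ultrafilter satisfies (i) over $V[G]$. It satisfies (ii) for
the function $\xi\mapsto g(\delta+\xi)$.

It remains to remove $T$. In $V[G][T]$, choose a nice $\bC'$-name $\dot W$ that is
forced to have these properties. It consists of one antichain of size $\leq\nu$ for
each $A\in\cP({}^\mu\nu)^{V[G]}$. By Easton's lemma, $\bT$ adds no $\eta$-sequences to
$V[G]$, so $\dot W\in V[G]$. There it is a $\bC(\nu,Y)$-name for some
$Y\supseteq[\delta,\delta+\mu)$ of size $2^{2^\mu}$. Being an ultrafilter on
$\cP({}^\mu\nu)^{V[G]}$ with (i) and (ii) is absolute between extensions of $V[G]$.
So $\bC(\nu,Y)$ forces this about $\dot W$ over $V[G]$. Re-indexing $Y$ gives
$\Ext(\nu)$ at $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forcing}]
Let $\Omega$ be a supercompact limit of supercompact cardinals. After a small forcing,
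we may assume $2^{\beth_\omega}=\beth_\omega^+$. For $\alpha<\Omega$ define
recursively:
\begin{itemize}
\item $\sigma_\alpha=\omega\cup\sup_{\beta<\alpha}\delta_\beta$.
\item $\rho_\alpha$ is the least strong limit cardinal above $\sigma_\alpha$, and
$\nu_\alpha=\rho_\alpha^+$.
\item $\delta_\alpha$ is the least supercompact cardinal above $\nu_\alpha$.
\end{itemize}
These cardinals are cofinal in $\Omega$. We have $2^{\rho_\alpha}=\nu_\alpha$. For
$\alpha>0$, this is Solovay's theorem that $\GCH$ holds at singular strong limit
cardinals above a supercompact cardinal \cite[Chapter 20]{Jec}.

Let $\bP=\bP_\Omega$ be the iteration that forces at stage $\alpha$ with
$\bM(\nu_\alpha,\delta_\alpha)$, as computed in the extension by $\bP_\alpha$. We take
direct limits at $\Omega$ and at those limit $\alpha$ for which $\sigma_\alpha$ is
inaccessible, and inverse limits elsewhere. Inductively,
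$|\bP_\alpha|\leq2^{\sigma_\alpha}<\rho_\alpha$. So after forcing with $\bP_\alpha$,
the cardinal $\rho_\alpha$ is a strong limit, $\nu_\alpha^{<\nu_\alpha}=\nu_\alpha$,
and $\delta_\alpha$ is supercompact. Thus the iteration is well defined. By the factor
lemma \cite[\S7]{Cum10}, its tail from stage $\alpha$ on is forced to be
$\nu_\alpha$-directed closed.

Let $G\subseteq\bP$ be generic. In $V[G]$, each $\rho_\alpha$ is still a strong limit
with successor $\nu_\alpha$. Lemma \ref{lem:step}, applied with the tail from stage
$\alpha+1$ on as $\dot\bR$, shows that $\Ext(\nu_\alpha)$ holds in $V[G]$. It also
shows that $V[G]$ has no strong limit cardinal in $(\nu_\alpha,\delta_\alpha]$. So the
uncountable strong limit cardinals of $V[G]$ below $\Omega$ are exactly the
$\rho_\alpha$ and their limits. Consequently, in $V[G]$, every
$\beth_{\gamma+\omega}^+<\Omega$ is some $\nu_\alpha$ and satisfies $\Ext$.

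We check that $\Omega$ is Woodin in $V[G]$. Let $j\colon V\to M$ witness that $\Omega$
is $2^\Omega$-supercompact. Then $\bP\subseteq V_\Omega$ is an initial segment of
$j(\bP)$, and the remaining tail is $\Omega^+$-closed in $M[G]$. Let $K$ be generic
for this tail over $V[G]$, and lift $j$ to $j\colon V[G]\to M[G][K]$. Every element of
$V[G]_{\Omega+1}$ has a name in $V_{\Omega+1}$, and $j\res V_{\Omega+1}\in M$. Hence
\[
V[G]_{\Omega+1}=M[G][K]_{\Omega+1}\quad\text{and}\quad
j\res V[G]_{\Omega+1}\in M[G][K].
\]
By Fact \ref{fact:lc}(3), $\Omega$ is Woodin in $M[G][K]$, and therefore in $V[G]$.

Let $\Lambda\leq\Omega$ be the first Woodin cardinal of $V[G]$. Then $V[G]_\Lambda$ is
a model of $\ZFC+\WVP$ without Woodin cardinals. As $\Lambda$ is inaccessible, this
model satisfies $\Ext(\beth_{\gamma+\omega}^+)$ for all $\gamma$. Lemma
\ref{lem:transfer}, applied in it, completes the proof.
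\end{proof}

We do not claim that the large cardinal hypotheses of Theorems \ref{thm:sharp} and
\ref{thm:forcing} are optimal. In particular, we have not determined the exact
consistency strength of $\LS_\infty$.

\end{document}
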